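\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\PV}{\mathsf{PV}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sb}{\mathsf{S}}
\newcommand{\Lk}{\mathsf{L}}
\newcommand{\LIND}{\mathsf{LIND}}
\newcommand{\LLIND}{\mathsf{LLIND}}
\newcommand{\BB}{\mathsf{BB}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sz}{\mathrm{sz}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\res}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
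\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Open Problem}

\title{Student-Teacher Separations and the\\ Provable Collapse of Bounded Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v{z}il and Tsintsilidas used Student-Teacher games to separate the theories between $\T^i_2$ and $\Sb^{i+1}_2$ that arise from restricted length induction and bounded replacement. They assume that the inclusion $\Sigma^p_{i+1}\subseteq\Delta^p_{i+1}/\poly$ is false. We show that it suffices for the inclusion to be unprovable, and for the induction axioms we find the exact hypothesis.
\begin{enumerate}[label=(\alph*)]
\item A level of their length induction hierarchy, even together with full replacement, proves the next level if and only if it proves the inclusion, and this happens if and only if it equals all of $\T_2$. For example, $\PV_1+\LLIND(\Sigma^b_1)=\Sb^1_2$ if and only if $\PV_1+\LLIND(\mathsf{s}\Sigma^b_1)$ proves $\NP\subseteq\Pp/\poly$. In that case $\PH=\Pp^{\NP[O(\log\log n)]}$ and $\PLS=\FP$.
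\item Every separation in their diagram of theories, including those for replacement, holds unless $\T_2$ proves the inclusion. All of them also follow from the non-collapse of Buss's hierarchy.
\item Under the same hypothesis, the common part of $\PV_1+\BB(\Sigma^b_1)$ and $\PV_1+\LLIND(\mathsf{s}\Sigma^b_1)$ is stronger than replacement of logarithmic length. This answers one of their questions.
\item Under average-case hardness the chain of separations continues one step higher. In particular, $\Sb^1_2\neq\T^1_2$ if one-way functions secure against circuits exist.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and Motivation}

Buss's theories $\Sb^1_2\subseteq\T^1_2\subseteq\Sb^2_2\subseteq\cdots$ \cite{Bus86} allow induction for successive levels of the polynomial hierarchy. Their union is $\T_2$, and below them lies $\PV_1$, which we also write as $\T^0_2$. None of these inclusions is known to be proper. Kraj\'{\i}\v{c}ek, Pudl\'ak and Takeuti \cite{KPT91} proved $\T^i_2\ne\Sb^{i+1}_2$ under the hypothesis
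\begin{equation}\label{eq:hyp}
\Sigma^p_{i+1}\not\subseteq\Delta^p_{i+1}/\poly .
\end{equation}
Their method turns a proof into a strategy for a game. A Student proposes solutions to a search problem, and a Teacher refutes the wrong ones by counterexamples.

For this pair of theories, \eqref{eq:hyp} was later replaced by an exact condition. Buss \cite{Bus95} and Zambella \cite{Zam96} showed that $\T^i_2=\Sb^{i+1}_2$ implies $\T^i_2=\T_2$. Je\v{r}\'abek \cite{Jer09} showed that it makes $\T^i_2$ \emph{prove} $\Sigma^p_{i+1}\subseteq\Delta^p_{i+1}/\poly$, and the converse is easy. Cook and Kraj\'{\i}\v{c}ek \cite{CK07} derived strong collapses of the polynomial hierarchy from such provability.

Two families of theories lie between $\T^i_2$ and $\Sb^{i+1}_2$. One shortens length induction, and the other adds bounded replacement. Some of these theories were separated by Zambella \cite{Zam96}, and some, under cryptographic assumptions, by Cook and Thapen \cite{CT06} and Garl\'{\i}k \cite{Gar16}. Pollett \cite{Pol99} related the shortened induction schemes to bounded query classes. Je\v{z}il and Tsintsilidas \cite{JT26} then separated both families from \eqref{eq:hyp} alone, and thereby gave conditional answers to problems of Buss and Ressayre and of Pollett. The recent account of Buss and Pudl\'ak \cite{BP26} lists the separations under this same hypothesis. The first task proposed in the open problems of \cite{JT26} is to weaken it.

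The argument of Buss and Zambella does not carry over directly. It contains an induction on the number of rounds in the game. For $\T^i_2$ this number is a constant, so the induction takes place outside the theory. For the intermediate induction theories the number grows. The argument then needs induction for a $\Sigma^b_{i+2}$-formula, which these theories do not appear to have.

\paragraph{Our Contributions.}
\begin{enumerate}
\item \textbf{An exact criterion for induction.} We overcome this obstacle and obtain a necessary and sufficient condition for each step of the induction hierarchy of \cite{JT26}.
\item \textbf{A weaker hypothesis for the whole diagram.} We replace \eqref{eq:hyp} by unprovability of the inclusion in a fixed fragment of $\T_2$. This also settles, under that hypothesis, the question of \cite{JT26} about the common part of two theories.
\item \textbf{The next inclusion.} We separate $\Sb^{i+1}_2$ from $\T^{i+1}_2$ under average-case hardness.
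\end{enumerate}

\subsection{Our results}

Fix $i\ge0$, and let $\B$ be $\PV_{i+1}$, the universal form of $\T^i_2$. For a bound $b$, the schemes $\LIND(b)$ and $\BB(b)$ are induction and replacement of length $b(|A|)$ for strict $\Sigma^b_{i+1}$-formulas. We write $\BB$ for $\BB(\id)$. Put $\log^{(0)}(m)=m$ and $\log^{(k+1)}(m)=|\log^{(k)}(m)|$, and let
\[
\Lk_k:=\B+\LIND(\log^{(k)}).
\]
Thus $\Lk_0=\Sb^{i+1}_2$, $\Lk_1=\T^i_2+\LLIND(\mathsf{s}\Sigma^b_{i+1})$, and $\Lk_1+\BB=\T^i_2+\LLIND(\Sigma^b_{i+1})$. A theory \emph{proves the collapse} if it proves $\Sigma^p_{i+1}\subseteq\Delta^p_{i+1}/\poly$ in the sense of Definition~\ref{def:collapse}.

\subsubsection{An Exact Criterion for Induction}

\begin{theorem}\label{thm:exact}
For every $k\ge1$ the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\Lk_k+\BB\vdash\Lk_{k-1}$.
\item $\Lk_k$ proves the collapse.
\item $\Lk_k=\T_2$.
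\end{enumerate}
Likewise, $\B+\BB$ proves $\LIND(e)$ for some unbounded bound $e$ if and only if $\B$ proves the collapse, and this holds if and only if $\B=\T_2$.
\end{theorem}

From (1), the results of \cite{JT26} conclude that the collapse is true. Here we conclude that the weaker theory proves it. No hypothesis weaker than the failure of (2) can give the separation. The last sentence of the theorem is a modest extension of \cite{Zam96,Jer09}, which cover $e=\id$. The main content is the case of finite $k$.

The proof first uses the missing $\Sigma^b_{i+2}$-induction freely, and derives the collapse. It then eliminates that induction by a second use of (1). Under (1), a Student can maximise over an interval in exponentially fewer rounds than the interval has points. We apply this saving to each digit of a long number, and repeat the process a constant number of times. The resulting maximisation principle is strong enough to simulate the missing induction.

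\begin{corollary}\label{cor:complexity}
Let $k\ge1$ and suppose that $\Lk_k+\BB\vdash\Lk_{k-1}$. Then $\Sb^{i+1}_2=\T_2$,
\[
\PH=\Pp^{\Sigma^p_{i+1}[O(\log^{(k+1)}n)]},\qquad\text{and}\qquad
\PH\subseteq\Sigma^p_{i+1}/O(\log^{(k+1)}n).
\]
If $i=0$, then also $\PLS=\FP$.
\end{corollary}

So each of the uniform assumptions $\PLS\neq\FP$ and $\PH\ne\Pp^{\NP[O(\log\log n)]}$ makes the whole induction hierarchy below $\Sb^1_2$ strict. Neither is known to imply $\NP\not\subseteq\Pp/\poly$.

\subsubsection{Separations of Theories}

We say that $e$ \emph{outgrows} $b$ if $e$ provably dominates every polynomial in $b(\poly(m))$; see Definition~\ref{def:bounds}. For example, $\log^{(k)}$ outgrows $\log^{(k+1)}$.

\begin{theorem}\label{thm:general}
There is an absolute constant $c_0\ge1$ with the following property. Let $T=\B+\LIND(b)+\BB(b')$, and let $e$ outgrow $b$.
\begin{enumerate}[label=(\arabic*)]
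\item If $T\vdash\LIND(e)$, then $\T^{i+1}_2$ proves the collapse.
\item Let $e'$ outgrow both $b$ and $b'$. If $T$ proves every common theorem of $\B+\LIND(e)$ and $\B+\BB(e')$, then $\T^{i+c_0}_2$ proves the collapse. In particular, this is so if $T\vdash\BB(e')$.
\end{enumerate}
\end{theorem}

Our growth condition is somewhat stricter than the one in \cite{JT26}, because we need it to be provable and to allow a polynomial change of argument. It holds for all the bounds in their diagram.

\begin{corollary}\label{cor:diagram}
Suppose that $\T^{i+c_0}_2$ does not prove the collapse. This follows from \eqref{eq:hyp}, and also from $\T^{i+c_0}_2\ne\T_2$. Then:
\begin{enumerate}[label=(\arabic*)]
\item For all $k\ge1$ we have $\Lk_k+\BB\nvdash\Lk_{k-1}$, \ $\B+\BB\nvdash\Lk_k$, \ and \ $\Lk_k+\BB(\log^{(k)})\nvdash\BB(\log^{(k-1)})$.
\item The theories $\B$, $\B+\BB$, $\Lk_1$, $\Lk_1+\BB$ and $\Sb^{i+1}_2$ are pairwise distinct.
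\item The common part of $\Lk_1$ and $\B+\BB$ is strictly stronger than $\B+\BB(\log)$.
\end{enumerate}
\end{corollary}

The answers in \cite{JT26} to the problems of Buss--Ressayre and Pollett are deduced from these separations, so they too hold unless Buss's hierarchy collapses. Part (3) answers the separation question in the second displayed open problem of \cite{JT26}. The common part is axiomatised over $\B$ by the disjunctions of an induction axiom of $\Lk_1$ with a replacement axiom.

\subsubsection{Length Induction versus Induction}

Theorem~\ref{thm:exact} stops at $\Sb^{i+1}_2$. The next inclusion, $\Sb^{i+1}_2\subseteq\T^{i+1}_2$, is known to be proper if logarithmically many $\Sigma^p_{i+1}$-queries are weaker than polynomially many \cite{Kra93}. We give a different sufficient condition.

Let $\theta(x,w)$ be a polynomially bounded relation in $\Delta^p_{i+1}$. Call it \emph{hard on average} if the following hold along some infinite set of lengths $n$, for uniformly random $x\in\{0,1\}^n$. With probability $1-n^{-\omega(1)}$ there is a $w$ with $\theta(x,w)$. Every family of polynomial-size circuits with a $\Sigma^p_i$-oracle finds such a $w$ with probability $n^{-\omega(1)}$.

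\begin{theorem}\label{thm:average}
If some polynomially bounded relation in $\Delta^p_{i+1}$ is hard on average, then $\Sb^{i+1}_2\neq\T^{i+1}_2$. In particular, if one-way functions secure against polynomial-size circuits exist, then $\Sb^1_2\ne\T^1_2$.
\end{theorem}

\subsection{Open Problems}

For replacement we weaken the hypothesis of \cite{JT26}, but we do not obtain an exact criterion.

\begin{problem}
Does $\PV_1\vdash\BB(\Sigma^b_1)$ imply $\PV_1=\Sb^1_2$?
\end{problem}

The first displayed open problem of \cite{JT26} amounts to separating $\Sb^i_2$ from $\T^i_2$ using only the non-collapse of the polynomial hierarchy. Theorem~\ref{thm:average} uses a different assumption and leaves that problem open.

\subsection{Organisation}

\begin{enumerate}
\item Section~\ref{sec:prelim} fixes the theories and the results we quote.
\item Section~\ref{sec:games} studies Students whose correctness is provable in $\B$.
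\item Section~\ref{sec:wit} extracts such Students from proofs.
\item Section~\ref{sec:sep} proves Theorems~\ref{thm:exact} and~\ref{thm:general} and their corollaries.
\item Section~\ref{sec:avg} proves Theorem~\ref{thm:average}.
\item Appendix~\ref{sec:count} carries out a counting argument inside $\T_2$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

The theory $\B=\PV_{i+1}$ \cite{KPT91} is universal, and its function symbols denote the functions in $\FP^{\Sigma^p_i}$. We call them \emph{$\B$-functions}. They are closed under definition by cases and limited recursion on notation. The theory proves induction for open formulas, and open formulas are closed under sharply bounded quantification. All theories below are taken in the language of $\B$. In particular, $\T_2$ is $\B$ with induction for all bounded formulas.

For open $\theta$, formulas of the forms $\exists y\le t\,\theta$, \ $\forall z\le s\,\theta$ \ and \ $\exists y\le t\,\forall z\le s\,\theta$ are called $E_1$, $U_1$ and $E_2$, respectively. Over $\B$, the classes $E_1$ and $E_2$ correspond to strict $\Sigma^b_{i+1}$ and strict $\Sigma^b_{i+2}$. Both are closed under $\land$, $\lor$ and bounded existential quantification. We often build a quantifier bound into the open part. In particular, $\theta(x,w)$ always denotes an open formula which implies $w\le t(x)$ for some term $t$. When it holds, we call $w$ a \emph{witness} for $x$. Sequences are indexed from $0$, and $\bar w\res p$ consists of the first $p$ entries of $\bar w$.

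\begin{definition}\label{def:bounds}
A \emph{bound} is a $\PV$-function $b$ that is provably monotone in $\PV_1$ and provably satisfies $b(m)\le m$. Put
\[
b^{[c]}(m):=\big(b((m+2)^c)+2\big)^c .
\]
A bound $e$ \emph{outgrows} $b$ if for every $c$ there is an $m_0$ such that $\PV_1$ proves $e(m)\ge b^{[c]}(m)$ for all lengths $m\geq m_0$. For $E_1$-formulas $\varphi$ with parameters, we have the schemes
\begin{align*}
\LIND(b):&\quad \varphi(0)\land\forall u<b(|A|)\,(\varphi(u)\to\varphi(u+1))\to\varphi(b(|A|)),\\
\BB(b):&\quad \forall u\le b(|A|)\,\exists y\le t\,\varphi(u,y)\to\exists W\,\forall u\le b(|A|)\,\big((W)_u\le t\land\varphi(u,(W)_u)\big).
\end{align*}
\end{definition}

The constant $0$ is a bound, and both schemes are trivial for it. Every unbounded bound outgrows $0$. We use the known inclusions $\B+\LIND(b)\vdash\BB(b)$ and the identity $\Lk_1+\BB=\T^i_2+\LLIND(\Sigma^b_{i+1})$; see \cite{All91,JT26}.

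\begin{definition}\label{def:collapse}
A theory \emph{proves the collapse} if for every $\theta(x,w)$ there are a $\B$-function $g$ and a term $s$ such that it proves
\begin{equation}\label{eq:coll}
\forall X\,\exists C\le s(X)\,\forall x\le X\,\forall w\;\big(\theta(x,w)\to\theta(x,g(x,C))\big).
\end{equation}
\end{definition}

If a sound theory proves the collapse, then $\Sigma^p_{i+1}\subseteq\Delta^p_{i+1}/\poly$. Note that \eqref{eq:coll} is the universal closure of an $E_2$-formula.

\begin{proposition}\label{prop:easy}
An extension of $\B$ that proves the collapse contains $\T_2$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:coll} once for each quantifier of a bounded formula, starting with the innermost. On any bounded range, the formula becomes equivalent to an open formula with parameters. Now use open induction.
\end{proof}

For a monotone, polynomially bounded function $q$, let $\Max(q)$ be the following scheme. For every $E_1$-formula $\varphi(v)$ with parameters and every $A$, there is a greatest $v<2^{q(|A|)}$ such that $v=0\lor\varphi(v)$. By monotonicity, when proving an instance we may assume that $|A|$ exceeds a given constant and the length of the parameters.

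\begin{proposition}\label{prop:max}
Over $\B$:
\begin{enumerate}[label=(\arabic*)]
\item $\LIND(b)$ is equivalent to the existence, for all $E_1$-formulas $\varphi$ and all $N\le b(|A|)$, of a greatest $v\le N$ such that $v=0\lor\varphi(v)$.
\item $\Max(q)$ implies $\Max(cq)$ for every constant $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), apply induction to $u=0\lor\exists v\le N\,(u\le v\land\varphi(v))$. The converse is immediate. For (2), split $v$ into $c$ blocks of $q$ bits and maximise the blocks in turn.
\end{proof}

We quote three further results.
\begin{itemize}
\item \emph{Conservation} \cite{Bus90}. The theory $\Sb^{i+2}_2$ is $\forall\Sigma^b_{i+2}$-conservative over $\T^{i+1}_2$.
\item \emph{Weak pigeonhole principle} \cite{PWW88}. For each bounded formula, $\T_2$ proves that it does not define an injection from $[2a]$ into $[a]$, for any $a>0$ and any parameters. The proof uses induction for formulas with a constant number of additional quantifier alternations.
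\item \emph{Free-cut elimination} \cite{Bus86,BB11}. Suppose that the non-logical axioms and rules of a sequent calculus, and the end-sequent, have their principal formulas in a class closed under subformulas and substitution of terms. Then a derivable end-sequent has a derivation inside that class.
\end{itemize}

\section{Student-Teacher Games}\label{sec:games}

\begin{definition}
A \emph{problem} is a sentence $\forall a\,\exists y\,\forall z\le s(a,y)\,\psi(a,y,z)$ with $\psi$ open. A \emph{counterexample} to $y$ is a $z\le s(a,y)$ with $\neg\psi(a,y,z)$. A \emph{solution} is a $y$ that has no counterexample.

A \emph{Student} is a $\B$-function that maps $a$ and the Teacher's earlier answers to a list of candidates, each of length polynomial in $|a|$. The Teacher \emph{completes} a round by giving a counterexample to every candidate on the list. A \emph{play} is a sequence of completed rounds. Being a play is an open property.

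Let $R,Q$ be monotone and polynomially bounded. An \emph{$(R,Q)$-Student} is one for which $\B$ proves that its lists have at most $Q(|a|)$ entries and that every play has fewer than $R(|a|)$ rounds.
\end{definition}

In the problems below, a solution has to meet an open condition and a universal one. We call a candidate \emph{valid} if it meets the open condition. Invalid candidates are refuted by the answer $0$.

\subsection{Composing Games}

Let $\varphi(v)=\exists w\,\eta(v,w)$ be an $E_1$-formula with parameters. In the \emph{maximisation problem} for $\varphi$, the input consists of $N$ and the parameters. A pair $(v,w)$ is valid if $v\le N$ and $v=0\lor\eta(v,w)$. A counterexample to it is a pair $(v',w')$ with $v<v'\le N$ and $\eta(v',w')$. In the problem \emph{restricted to} a bound $e$, the input also contains $A$, and inputs with $N>e(|A|)$ are solved by anything.

\begin{lemma}\label{lem:merge}
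If a restricted maximisation problem has an $(R,Q)$-Student, then it has an $(R,1)$-Student.
\end{lemma}
\begin{proof}
Simulate the given Student. In each round, propose its valid candidate with the largest $v$, or $(0,0)$ if it has none. A counterexample to this pair refutes all its valid candidates, so the simulated round can be completed.
\end{proof}

The next lemma solves many games in succession by a single maximisation. Its cost depends on the numbers of rounds and not on the lengths of the solutions.

\begin{lemma}\label{lem:seq}
Suppose that a problem has an $(R,1)$-Student $\sigma$. Let $h(p,\bar y)$ be a $\B$-function, and let $d,\rho$ be monotone, polynomially bounded functions of $m=|p|$. Suppose that for some constant $c$, the theory $\B$ proves $|h(p,\bar y)|\le m^c$ and $R(m^c)\le2^{\rho}$ for all large $m$.

Then $\B+\Max(d\rho)$ proves that for all large $m$ there are $y_0,\dots,y_{d-1}$ such that each $y_u$ is a solution for the input $h(p,\bar y\res u)$.
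\end{lemma}
\begin{proof}
Write $v<2^{d\rho}$ in base $2^\rho$ as $j_0\cdots j_{d-1}$, with $j_0$ most significant. Let $\varphi(v)$ say that there are $\pi_0,\dots,\pi_{d-1}$ and $y_0,\dots,y_{d-1}$ such that, for all $u<d$:
\begin{itemize}
\item $\pi_u$ is a play of $\sigma$ with $j_u$ rounds on the input $h(p,\bar y\res u)$;
\item $y_u$ is the candidate that $\sigma$ proposes after $\pi_u$.
\end{itemize}
These objects have length polynomial in $m$, so $\varphi$ is $E_1$. Empty plays witness $\varphi(0)$. Take the greatest $v$ with $\varphi(v)$, together with its witnesses.

Suppose that some $y_u$ has a counterexample. Append it to $\pi_u$. The result is a play, so $j_u+1<2^\rho$. Make all later plays empty, and recompute $y_u,\dots,y_{d-1}$. This witnesses $\varphi(v')$ for some $v'>v$, a contradiction.
\end{proof}

\subsection{Adaptivity}

Fix $\theta(x,w)$. The following statements are the ones used for lower bounds in \cite{KPT91,KPS90,JT26}, up to small changes:
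\begin{align*}
\Pre(\bar x,N)&:\quad\exists v\le N\,\exists W\,\big[\forall u<v\;\theta(x_u,(W)_u)\ \land\ (v<N\to\forall w\,\neg\theta(x_v,w))\big],\\
\All(\bar x,N)&:\quad\exists u<N\,\forall w\,\neg\theta(x_u,w)\ \lor\ \exists W\,\forall u<N\;\theta(x_u,(W)_u).
\end{align*}
For $N\le e(|A|)$, the first follows from $\LIND(e)$ applied to $\exists W\,\forall u<\min(v,N)\,\theta(x_u,(W)_u)$. The second follows from $\BB(e)$.

\begin{lemma}\label{lem:omega}
Let $e$ outgrow $b$. Suppose that the problem $N\le e(|A|)\to\Pre(\bar x,N)$ has a $(b^{[c]},Q)$-Student, for some $c\geq1$ and $Q$. Then there are a constant $m_0$ and a $\B$-function $f$ such that, with $r=b^{[3c]}(|X|+m_0)$, the theory $\B$ proves
\begin{equation}\label{eq:omega}
\forall u<r\,\big(x_u\le X\land\theta(x_u,w_u)\big)\ \to\ \exists p<r\;\theta\big(x_p,f(X,\bar x,\bar w\res p)\big).\tag{$\Omega$}
\end{equation}
\end{lemma}
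\begin{proof}
Let $m=|X|+m_0$ and $A=2^m-1$. For $m_0$ large enough, $r\le e(m)\le m$. Also, an input consisting of $A$ and at most $2m$ entries $\le X$, with their number, has length at most $m^3$. So on the input $(A,\bar x,r)$ there is no play with $r$ rounds.

Number the rounds from $0$. Let the Teacher refute a valid candidate $(v,W)$ by $w_v$. If all valid candidates in a round $p<r$ have $v\le p$, this completes the round. Hence there is a first round $p<r$ with a valid candidate $(v,W)$ such that $v>p$. Then $(W)_p$ is a witness for $x_p$, and the earlier rounds used only $\bar w\res p$. The function $f$ replays those rounds and searches the candidates of round $p$ for a witness for $x_p$.
\end{proof}

\subsection{Parallelism}

Call $\theta$ \emph{redundant} if there are $\B$-functions $g_0$ and $d=d(X)\ge1$, with $d$ polynomial in $|X|$, such that $\B$ proves the following. Whenever $x_u\le X$ and $\theta(x_u,w_u)$ for all $u\le d$, there is a $p\le d$ such that $g_0(X,p,S_p,x_p)$ is a witness for $x_p$. Here $S_p$ is the tuple of the pairs $(x_u,w_u)$ with $u\ne p$. Clearly \eqref{eq:omega} implies redundancy, with $d=r-1$.

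\begin{lemma}\label{lem:either}
Let $e$ outgrow $b$, and let $e'$ outgrow $b$ and $b'$. If the problem
\begin{equation}\label{eq:either}
N\le e(|A|)\land N'\le e'(|A|)\ \to\ \Pre(\bar x,N)\lor\All(\bar x',N')
\end{equation}
has a $(b^{[c]},b'^{[c]})$-Student for some $c\ge1$, then $\theta$ is redundant.
\end{lemma}
\begin{proof}
Take $m$ and $A$ as in Lemma~\ref{lem:omega}, and put $R=b^{[3c]}(m)$ and $Q=b'^{[3c]}(m)$. For large $m_0$ we have $R\le e(m)$ and $RQ\le e'(m)$. Let $N=R$, $N'=RQ$ and $d+1=N+N'$. Split the given instances into a first part $\bar x$ and a second part $\bar x'$.

The Teacher refutes a claim that an instance has no witness by the given witness. We then call that position \emph{revealed}. Call a round \emph{productive} if one of its valid candidates contains a witness for a position that was not revealed in an earlier round.

Suppose that rounds $0,\dots,t$ are unproductive, where $t<R$. We show by induction on $t$ that round $t$ can be completed, and that afterwards the revealed positions of the first part are all at most $t$.
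\begin{itemize}
\item A valid candidate $(v,W)$ for $\Pre$ contains witnesses for the positions $0,\dots,v-1$. These were revealed earlier, so $v\le t<N$. The Teacher refutes it by $w_v$.
\item At most $tQ<N'$ positions of the second part were revealed earlier. So no candidate for $\All$ is a valid sequence of $N'$ witnesses. The remaining valid candidates for $\All$ are claims that the Teacher can refute.
\end{itemize}
There is no play with $R$ rounds, so some round is productive. Take the first one, and let $p$ be the unrevealed position in question. The function $g_0$ replays the game using $S_p$, for as long as it can. It returns the first witness for $x_p$ that occurs in a candidate.
\end{proof}

In the standard model, redundancy yields polynomial advice by the counting argument of \cite{KPT91,KPS90,JT26}. We need this inside bounded arithmetic.

\begin{proposition}\label{prop:advice}
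There is an absolute constant $c_0\ge 1$ such that, if every $\theta$ is redundant, then $\T^{i+c_0}_2$ proves the collapse.
\end{proposition}
\begin{proof}
Let $V$ be the set of pairs $(x,w)$ with $x\le X$ and $\theta(x,w)$, coded by strings of a fixed length polynomial in $|X|$. Say that $S\in V^d$ \emph{dominates} $(x,w)$ if $g_0(X,p,S,x)$ is a witness for $x$ for some $p\le d$. By redundancy, every tuple in $V^{d+1}$ has an entry that is dominated by the tuple of the other entries.

Lemma~\ref{lem:dom} gives a list of polynomially many tuples that together dominate all of $V$. Let the advice $C$ consist of $X$ and this list. The function $g(x,C)$ tries every tuple in the list and every $p\le d$. The proof of Lemma~\ref{lem:dom} uses formulas with a fixed number of quantifier alternations over open formulas, and this number determines $c_0$.
\end{proof}

\section{Witnessing Theorems}\label{sec:wit}

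Versions of the next theorem for one scheme at a time appear in \cite{KPT91,Pud92,CT06,JT26}. We need both schemes together, with correctness provable in $\B$. The proof follows Buss's witnessing method \cite{Bus86}.

\begin{theorem}\label{thm:wit}
If $\B+\LIND(b)+\BB(b')$ proves a problem, then the problem has a $(b^{[c]},b'^{[c]})$-Student for some $c\ge1$. If $b'=0$, then it has a $(b^{[c]},1)$-Student.
\end{theorem}
\begin{proof}
Let the problem be $\forall a\,\exists y\,\forall z\le s(a,y)\,\psi(a,y,z)$, and treat $a$ as a new constant. Consider the sequent calculus with the open axioms of $\B$, with the \emph{Teacher axioms}
\[
\Longrightarrow\exists z\le s(a,t)\,\neg\psi(a,t,z)\qquad\text{for all terms }t,
\]
and with the following two rules. In them $\varphi$ is $E_1$, $\eta$ is open, and $u$ does not occur in the conclusion.
\[
\frac{\Gamma,\varphi(u)\Longrightarrow\varphi(u+1),\Delta}{\Gamma,\varphi(0)\Longrightarrow\varphi(b(|t|)),\Delta}
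\qquad\qquad
\frac{\Gamma,\ u\le b'(|t|)\Longrightarrow\exists y\le t'\,\eta(u,y),\Delta}{\Gamma\Longrightarrow\exists W\le t''\,\eta^*(W),\Delta}
\]
Here $\eta^*(W)$ is an open formula for $\forall u\le b'(|t|)\,((W)_u\le t'\land\eta(u,(W)_u))$, and $t''$ bounds the codes of such sequences. If $b'=0$ we omit the second rule. The rules derive the two schemes, and the Teacher axioms say that $a$ has no solution. So the empty sequent is derivable. By free-cut elimination, it has a derivation in which all formulas are open or $E_1$.

To each sequent $\Gamma\Longrightarrow\Delta$ of this derivation we assign an interactive algorithm, given by a $\B$-function. It receives $a$, values $\bar u$ for the free variables, and witnesses for the formulas of $\Gamma$. An open formula counts as witnessed when it is true. For some $c$, with $m=|\langle a,\bar u\rangle|$, the theory $\B$ will prove the following. The algorithm proposes at most $b'^{[c]}(m)$ candidates per round. If the Teacher completes every round, then within $b^{[c]}(m)$ rounds the algorithm halts with a formula of $\Delta$ and a witness for it.

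We proceed by induction on the derivation.
\begin{itemize}
\item Logical and open axioms need no rounds.
\item For a Teacher axiom, propose the value of $t$ and return the counterexample.
\item For structural, propositional and bounded quantifier inferences, use the algorithm of a premise. When there are two premises, choose between them by evaluating an open formula. An eigenvariable receives the value of the corresponding witness. A variable that disappears otherwise receives $0$.
\item For a cut, run the algorithm of the first premise. If it witnesses the cut formula, run the algorithm of the second. The numbers of rounds add up.
\item For induction, run the algorithm of the premise for $u=0,\dots,b(|t|)-1$, passing on the witness for $\varphi$. Stop early if a formula of $\Delta$ is witnessed. The number of rounds is multiplied by $b(|t|)$.
\item For replacement, run the algorithm of the premise for all $u\le b'(|t|)$ side by side, joining the lists of candidates in each round. Return a witness for a formula of $\Delta$ if some run finds one. Otherwise return the sequence of outputs. The length of the lists is multiplied by $b'(|t|)+1$.
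\end{itemize}
All witnesses and variables are bounded by terms in $a,\bar u$. Hence the last two constructions are limited recursions, and their correctness follows by open induction. The families $b^{[c]}$ and $b'^{[c]}$ absorb sums, products and polynomial changes of argument. Only replacement produces more than one candidate in a round.

The algorithm for the empty sequent cannot halt, since there is nothing for it to witness. So $\B$ proves that it has no play with $b^{[c]}(|a|)$ rounds, for a suitable $c$.
\end{proof}

\section{Separations of Theories}\label{sec:sep}

\subsection{The Collapse from Stronger Induction}

The first part of the next lemma is the argument of Buss \cite{Bus95} and Zambella \cite{Zam96}, with the induction on rounds moved inside the model.

\begin{lemma}\label{lem:strong}
Suppose that $\B+\LIND(b)+\BB\vdash\LIND(e)$, where $e$ outgrows $b$. Let $M\models\B$ satisfy $E_2$-induction up to $b^{[c]}(|A|)$ for all standard $c$ and all $A\in M$.
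\begin{enumerate}[label=(\arabic*)]
\item On any bounded range, every bounded formula is equivalent in $M$ to an $E_1$-formula with parameters.
\item If moreover $M\models\Lk_k$ for some $k\ge0$, then $M\models\T_2$ and $M$ satisfies \eqref{eq:coll} for every $\theta$, with $g$ and $s$ independent of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:wit} and Lemma~\ref{lem:omega}, $\B$ proves \eqref{eq:omega} for every $\theta$.

(1) Fix $\theta$ and $X\in M$. It suffices to express $\neg\exists w\,\theta(x,w)$, for $x\le X$, by an $E_1$-formula with parameters. The general case then follows by induction on formulas. Let all $x_u$ range over numbers $\le X$, and define
\begin{align*}
\Bad(j)&:\quad\forall u<j\,\big(\theta(x_u,w_u)\land\neg\theta(x_u,f(X,\bar x,\bar w\res u))\big),\\
\Adv(j)&:\quad\exists x_j,\dots,x_{r-1}\;\forall x_0,\dots,x_{j-1},w_0,\dots,w_{j-1}\;\neg\Bad(j).
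\end{align*}
The first formula is open and the second is $E_2$. By \eqref{eq:omega}, $\Adv(r)$ holds. Since $\Bad(0)$ is vacuously true, $\Adv(0)$ fails. Induction on $\Adv(r-j)$ gives a $j<r$ such that $\Adv(j+1)$ holds and $\Adv(j)$ fails. Fix $x_{j+1},\dots,x_{r-1}$ witnessing $\Adv(j+1)$. We claim that for every $x_j\le X$,
\[
\neg\exists w\,\theta(x_j,w)\ \iff\ \exists x_0,\dots,x_{j-1},w_0,\dots,w_{j-1}\;\big(\Bad(j)\land\neg\theta(x_j,f(X,\bar x,\bar w\res j))\big).
\]
Suppose that $x_j$ has no witness. The failure of $\Adv(j)$ supplies values satisfying $\Bad(j)$, and the second conjunct is automatic. Conversely, suppose that the right side holds and $x_j$ has a witness $w_j$. Then $\Bad(j+1)$ holds, contrary to the choice of $x_{j+1},\dots,x_{r-1}$.

(2) By (1), $M$ satisfies induction up to $\log^{(k)}(|A|)$ for all bounded formulas. Induction up to $|N|$ for all bounded formulas implies induction up to $N$. Indeed, if $\varphi(0)\land\neg\varphi(N)$, then induction on $j\le|N|$ gives $u<u'\le N$ with $\varphi(u)$, $\neg\varphi(u')$ and $u'-u\le2^{|N|-j}$. Applying this $k+1$ times shows $M\models\T_2$. Every $\theta$ is redundant by \eqref{eq:omega}, so Proposition~\ref{prop:advice} gives \eqref{eq:coll}.
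\end{proof}

\subsection{Eliminating the Stronger Induction}

Throughout this subsection, let $k\ge1$ and $\ell=\log^{(k)}$, and assume
\begin{equation}\label{eq:assume}
\Lk_k+\BB\vdash\Lk_{k-1}.
\end{equation}
Because $k\ge1$, we have $\ell(m^c)=O(\ell(m))$. So for every $c$ there is a $C$ such that $\B$ proves, for all large $m$,
\begin{equation}\label{eq:rho}
\ell^{[c]}(m^c)\le2^{C|\ell(m)|}.
\end{equation}

\begin{lemma}[Speed-up]\label{lem:speed}
$\Lk_k\vdash\Max(\ell^j)$ for every constant $j$.
\end{lemma}
\begin{proof}
Put $q=\ell-1$. Since $\ell=|\log^{(k-1)}|$, we have $2^q\le\log^{(k-1)}$ for large $m$. We first show the following for every monotone, polynomially bounded $d$:
\begin{equation}\label{eq:step}
\B+\Max(d\cdot|\ell|)\ \vdash\ \Max(d\cdot q).
\end{equation}

Let $\varphi(v)$ be an $E_1$-formula, and write $v<2^{dq}$ as $d$ digits in base $2^q$. Let $\varphi'(v')$ have additional parameters $u<d$ and $v_0,\dots,v_{u-1}$. It says that some $v<2^{dq}$ with $\varphi(v)$ has leading digits $v_0,\dots,v_{u-1},v'$. Consider the maximisation problem for $\varphi'$ restricted to $\log^{(k-1)}$. By \eqref{eq:assume} and Proposition~\ref{prop:max}(1), it is provable in $\Lk_k+\BB$. By Theorem~\ref{thm:wit} and Lemma~\ref{lem:merge}, it has an $(\ell^{[c]},1)$-Student.

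Apply Lemma~\ref{lem:seq} with $\rho=C|\ell|$, using \eqref{eq:rho} and Proposition~\ref{prop:max}(2). The $u$-th input has $N=2^q-1$, and its parameters $v_0,\dots,v_{u-1}$ are read from the earlier solutions. We obtain digits $v_0,\dots,v_{d-1}$; let $v$ be the number they form.

No $v^*$ with $v<v^*<2^{dq}$ satisfies $\varphi$. Otherwise, the first digit at which $v^*$ and $v$ differ would give a counterexample to one of the solutions. If $v\ne0$, let $v_u$ be its last non-zero digit. The $u$-th solution contains some $v^*$ with $\varphi(v^*)$ and leading digits $v_0,\dots,v_u$. Then $v^*\ge v$, so $v^*=v$. This proves \eqref{eq:step}.

Now let $\mu=\lfloor\sqrt\ell\rfloor+1$. For large $m$ we have $\ell\le\mu^2\le8q$ and $|\ell|\le2\mu$. By Proposition~\ref{prop:max}, $\Lk_k$ proves $\Max(8|\ell|)$. So \eqref{eq:step} with $d=8$ gives $\Max(\mu^2)$.

Suppose that $\Lk_k\vdash\Max(\mu^j)$, and take $d=8\mu^{j-1}$. Then $d\cdot|\ell|\le16\mu^j$ and $dq\ge\mu^{j+1}$. So Proposition~\ref{prop:max}(2) and \eqref{eq:step} give $\Lk_k\vdash\Max(\mu^{j+1})$. The lemma follows, since $\ell^j\le\mu^{2j}$.
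\end{proof}

Let $\Lk^+$ be $\B$ together with $E_2$-induction up to $\ell^{[c]}(|A|)$, for all constants $c$. The next lemma is in the spirit of the conservation theorems of \cite{Bus90,Pol99}. Its last step, from an induction rule to the corresponding axiom, is standard; see \cite{Jer20}.

\begin{lemma}\label{lem:cons}
Every $E_2$-formula provable in $\Lk^+$ is provable in $\Lk_k$.
\end{lemma}
\begin{proof}
We first show that $\Lk_k$ is closed under a rule. Let $\varphi(u)=\exists y\le t(u)\,\forall z\,\eta(u,y,z)$ be an $E_2$-formula with parameters, where the bound on $z$ is built into $\eta$. Suppose that $\Lk_k$ proves $\varphi(0)$ and $\varphi(u)\to\varphi(u+1)$. We claim that it proves $\varphi(\ell^{[c]}(|A|))$.

The induction step shows that $\Lk_k$ proves the problem
\[
\forall u,y\;\exists y',z\;\forall z'\;\big(y\le t(u)\land\eta(u,y,z)\ \to\ y'\le t(u+1)\land\eta(u+1,y',z')\big),
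\]
whose input also includes the parameters. By Theorem~\ref{thm:wit}, this problem has an $(\ell^{[c']},1)$-Student for some $c'$.

Work in $\Lk_k$. Let $y_0$ witness $\varphi(0)$. Pack $A$, $y_0$ and the parameters into $p$, padded so that $m=|p|$ is large. Then $\ell^{[c]}(|A|)\le d:=\ell(m)^j$ for a suitable constant $j$. By \eqref{eq:rho} and Lemmas~\ref{lem:speed} and~\ref{lem:seq}, there is a sequence of pairs $(y_{u+1},z_u)$, for $u<d$, such that the $u$-th pair is a solution for the input $(u,\min(y_u,t(u)))$.

If $y_u\le t(u)$ and $\eta(u,y_u,z_u)$, then $y_{u+1}$ is a witness for $\varphi(u+1)$, because the $u$-th pair is a solution. In particular, the same open condition then holds for $u+1$, provided $u+1<d$. It holds for $u=0$. By open induction it holds for all $u<d$. Hence $y_u$ witnesses $\varphi(u)$ for every $u\le d$, which proves the claim.

Now take an $\Lk^+$-derivation of an $E_2$-formula, with induction formulated as a sequent rule. By free-cut elimination, we may assume that all its formulas are open, $U_1$ or $E_2$. We show that each of its sequents is provable in $\Lk_k$. Only induction inferences need attention.

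Suppose that $\Lk_k$ proves the premise $\Gamma,\varphi(u)\Longrightarrow\varphi(u+1),\Delta$. Replace the leading existential quantifiers in $\Gamma$ and in $\varphi(0)$ by new free variables. Let $\gamma$ be the conjunction of the resulting formulas, which is equivalent to a $U_1$-formula. Then
\[
\chi(u):=\neg\gamma\lor\textstyle\bigvee\Delta\lor\varphi(u)
\]
is equivalent over $\B$ to an $E_2$-formula. The theory $\Lk_k$ proves $\chi(0)$ and $\chi(u)\to\chi(u+1)$. By the claim, it proves $\chi(\ell^{[c]}(|t|))$ for every term $t$. This gives the conclusion of the inference.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Proposition~\ref{prop:easy} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is trivial. The same two implications hold for $\B$.

Assume (1). Apply Lemma~\ref{lem:strong} with $b=\log^{(k)}$ and $e=\log^{(k-1)}$. It shows that every model of $\Lk^+$ satisfies \eqref{eq:coll}, so $\Lk^+$ proves the collapse. By Lemma~\ref{lem:cons}, so does $\Lk_k$.

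Finally, assume that $\B+\BB\vdash\LIND(e)$ with $e$ unbounded. Let $M\models\B+\BB$. For $b=0$ the numbers $b^{[c]}$ are standard, so Lemma~\ref{lem:strong}(1) applies to $M$. Given an $E_1$-formula $\varphi(u)$, its negation is therefore also $E_1$ with parameters, for $u\le|A|$. By $\BB$, there is a sequence that contains, for each $u\le|A|$, a witness for $\varphi(u)$ or for its negation. With this sequence as a parameter, $\varphi$ is open on that range and so satisfies induction. Thus $\B+\BB\vdash\Lk_0$.

By Theorem~\ref{thm:wit} and Lemma~\ref{lem:merge}, every maximisation problem restricted to $\id$ now has an $(R,1)$-Student with $R$ constant. The theory $\B$ can follow a constant number of rounds, so it proves these problems. Hence $\B\vdash\Lk_0$ by Proposition~\ref{prop:max}(1), and so $\B=\Lk_1=\Lk_0$. The case $k=1$ shows that $\B$ proves the collapse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
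We have $\T_2=\Lk_k\subseteq\Sb^{i+1}_2$ by Theorem~\ref{thm:exact}. If $i=0$, then $\Sb^1_2$ proves the totality of all $\PLS$ problems, because $\T^1_2$ does. Buss's witnessing theorem \cite{Bus86} then gives $\PLS=\FP$.

For the remaining claims we follow Cook and Kraj\'{\i}\v{c}ek \cite{CK07}. Let the bounded formula $\varphi(x)$ define a language in $\PH$. Join the instances of \eqref{eq:coll} used for $\varphi$ in Proposition~\ref{prop:easy}. This gives a problem with input $X$ that is provable in $\Lk_k$. It also gives an open formula $\eta$ such that every solution $\bar C$ satisfies $\varphi(x)\leftrightarrow\eta(x,\bar C)$ for all $x\le X$. By Theorem~\ref{thm:wit}, the problem has an $(\ell^{[c]},1)$-Student, where $\ell=\log^{(k)}$.

For $X=2^n-1$, let $j$ be the greatest number of rounds in a play. After any play with $j$ rounds, the next candidate is a solution. So $\varphi(x)$ holds if and only if some play with $j$ rounds is followed by a candidate $\bar C$ with $\eta(x,\bar C)$. Given $j$, this is a $\Sigma^p_{i+1}$ condition. The number $j$ has $O(\log^{(k+1)}n)$ bits, and binary search finds it with that many $\Sigma^p_{i+1}$-queries.
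\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) The hypothesis of Lemma~\ref{lem:strong} holds, since $\BB$ implies $\BB(b')$. Every model of $\Sb^{i+2}_2$ satisfies $\Lk_0$ and the required $E_2$-induction. So $\Sb^{i+2}_2$ proves the collapse. The sentences \eqref{eq:coll} are $\forall\Sigma^b_{i+2}$, so by conservation $\T^{i+1}_2$ proves them too.

(2) The problem \eqref{eq:either} is provable both in $\B+\LIND(e)$ and in $\B+\BB(e')$. Hence it is provable in $T$. By Theorem~\ref{thm:wit} and Lemma~\ref{lem:either}, every $\theta$ is redundant, and Proposition~\ref{prop:advice} applies. If $T\vdash\BB(e')$, then $T$ contains the common part for every choice of $e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diagram}]
The hypothesis follows from \eqref{eq:hyp} by soundness, and from $\T^{i+c_0}_2\neq\T_2$ by Proposition~\ref{prop:easy}. The first two statements of (1) follow from Theorem~\ref{thm:exact}. The third is Theorem~\ref{thm:general}(2) with $b=b'=\log^{(k)}$ and $e=e'=\log^{(k-1)}$. Part (2) follows from (1) with $k=1$.

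For (3), both $\Lk_1$ and $\B+\BB$ contain $\B+\BB(\log)$. Apply Theorem~\ref{thm:general}(2) with $b=0$, $b'=e=\log$ and $e'=\id$.
\end{proof}

\section{Length Induction versus Induction}\label{sec:avg}

A Student extracted from $\Sb^{i+1}_2$ has enough rounds to ask about every instance listed in its input. We therefore describe the instances succinctly, by a Nisan--Wigderson design \cite{NW94}. Such designs were used against Students by Kraj\'{\i}\v{c}ek \cite{Kra11} and by Pich and Santhanam \cite{PS21}. Here we use the fact that the number of instances can exceed any fixed polynomial in the length of their description.

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Let $\theta$ be hard on average. Given $n$, let $P$ be a prime with $n\le P\le2n$. For a number $v$, let $f_v$ be the polynomial over $\mathbb F_P$ whose coefficients are the base-$P$ digits of $v$. For a seed $\xi\in\{0,1\}^{[n]\times[P]}$, define
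\[
x_v=\big(\xi(j,f_v(j))\big)_{j<n}.
\]
Consider the unrestricted maximisation problem for $\exists w\,\theta(x_v,w)$, with input $(N,\xi,n,P)$. It is provable in $\T^{i+1}_2$. Suppose that $\Sb^{i+1}_2$ proves it. By Theorem~\ref{thm:wit}, there are a constant $c$ and a Student with one candidate per round that has no play with $R=n^c$ rounds on inputs of length at most $n^3$.

Put $D=c+1$ and $N=P^D-1$. For large $n$, we have $N\ge R$ and the input has length at most $n^3$. Choose $\xi$ at random. Each $x_v$ is uniformly distributed. So for large $n$ in the given set of lengths, with probability at least $1/2$ all of $x_1,\dots,x_R$ have witnesses. Let $w_u$ be the least witness for $x_u$, or $0$ if there is none.

Number the rounds $1,\dots,R$, and let the Teacher answer $(t,w_t)$ in round $t$. When all the witnesses exist, this completes round $t$ unless the candidate is a valid pair $(v,w)$ with $v\ge t$. So such a candidate occurs in some round. By averaging, we can fix $t\le R$ and $v$ with $t\le v\le N$ such that the following holds with probability at least $1/(2RN)$: given $\xi$ and the answers $w_1,\dots,w_{t-1}$, the Student outputs a witness for $x_v$.

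Fix the bits of $\xi$ outside $x_v$ so that this probability does not decrease. For $u<t$, the polynomials $f_u$ and $f_v$ are distinct and have degree below $D$. They agree on fewer than $D$ points, so $w_u$ depends on fewer than $D$ bits of $x_v$. Hard-wire a table for each $w_u$. This gives an oracle circuit of polynomial size that finds a witness for a random $x_v$ with probability at least $1/(2RN)$. That contradicts hardness.

For the last claim, we use universal one-way hash functions as a source of hard instances, as in \cite{HNY17}. One-way functions yield a polynomial-time family $h_\kappa\colon\{0,1\}^{2s}\to\{0,1\}^s$, with a uniformly random key $\kappa$ of length $\poly(s)$, that has the following property \cite{NY89,Rom90,HHRVW10}. If $u$ is chosen independently of $\kappa$, then polynomial-size circuits find $u'\ne u$ with $h_\kappa(u')=h_\kappa(u)$ only with negligible probability. Let $x=(\kappa,u)$, and let the witnesses for $x$ be these $u'$. For each key, at most $2^s$ strings $u$ have no witness. So this relation is hard on average for $i=0$.
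\end{proof}

\appendix
\section{Counting Calculations}\label{sec:count}

Je\v{r}\'abek \cite{Jer09} formalised approximate counting by Sipser's hashing \cite{Sip83}, and used it to prove the tournament principle and a generalisation of it. The two lemmas below follow his method, and we claim no novelty for them. We include direct proofs of the forms we need, with tuples of non-constant length.

We work in $\T_2$. Sets and maps are defined by bounded formulas with parameters. Every choice is made by taking the least possible object, so the maps we construct are again definable.

\subsection{Sizes of Definable Sets}

\begin{lemma}\label{lem:size}
Let $Z\subseteq\{0,1\}^\nu$ be non-empty, with $\nu\ge1$. There are a number $\sz(Z)$ with $1\le\sz(Z)\le3\nu$, and injections
\[
\code\colon Z\to\{0,1\}^{\sz(Z)}\qquad\text{and}\qquad\{0,1\}^{\sz(Z)}\to Z\times\{0,1\}^{\lambda},
\]
where $\lambda\le2\log_2\nu+7$ depends only on $\nu$. The number and the maps are definable uniformly in the parameters of $Z$.
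\end{lemma}
\begin{proof}
Let $t=2^\tau$ be the least power of two with $t\ge2\nu$, and put $\lambda=2\tau+3$. An \emph{$h$-hash} is a sequence of $t$ matrices $H_j\in\mathbb F_2^{h\times\nu}$ with the following property: for every $x\in Z$ there is a $j$ such that $H_jx\ne H_jx'$ for all $x'\in Z\setminus\{x\}$. Identity matrices form a $\nu$-hash. Let $h$ be least such that an $h$-hash exists, and fix one. Put $E=\sz(Z)=h+\tau$, and let $\code(x)=(j,H_jx)$ for the least such $j$. This map is injective. Let $Y\subseteq\{0,1\}^E$ be its image.

We claim that there are $t(8t-1)$ strings $b_u\in\{0,1\}^E$ such that for every $z\in\{0,1\}^E$, some $z\oplus b_u$ lies in $Y$. The second injection is then $z\mapsto(\code^{-1}(z\oplus b_u),u)$.

If $h=0$, let the $b_u$ include all $t$ strings of length $E$. So let $h\ge1$, and suppose that the claim fails. We define an injection on triples $(\bar G,\bar b,\bar p)$. Here $\bar G$ consists of $t$ matrices in $\mathbb F_2^{(h-1)\times\nu}$, $\bar b$ consists of $t(8t-1)$ strings of length $E$, and $\bar p\in[8t]^t$.
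\begin{itemize}
\item Since $\bar G$ is not an $(h-1)$-hash, there are $x\in Z$ and $x_j\in Z\setminus\{x\}$ with $G_jx_j=G_jx$ for all $j<t$. Obtain $G'_j$ by deleting from $G_j$ the column at the first position where $x_j$ and $x$ differ. This column can be recovered from $G'_j$, $x$ and $x_j$.
\item Since the claim fails, there is a $z$ with $z\oplus b_u\notin Y$ for all $u$. Split the strings $z\oplus b_u$ into $t$ blocks of $8t-1$ strings each. Insert $\code(x_j)$ into block $j$ at position $p_j$.
\end{itemize}
The output consists of $x$, $z$, $\bar G'$ and the blocks. Each block contains exactly one member of $Y$. So the output determines $\bar p$ and the $x_j$, and then also $\bar b$ and $\bar G$. The input is longer than the output by
\[
t(h-1)+t(\tau+3)-tE-\nu-E\;=\;2t-\nu-E\;\ge\;t-\tau\;\ge\;1
\]
bits, where we used $E\le\nu+\tau$ and $2\nu\le t$. This contradicts the weak pigeonhole principle.
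\end{proof}

\subsection{Small Dominating Lists}

\begin{lemma}\label{lem:dom}
Let $n,d\ge1$ be lengths and $V\subseteq\{0,1\}^n$. Let ``$S$ dominates $v$'' be a definable relation between $S\in V^d$ and $v\in V$. Suppose that every tuple in $V^{d+1}$ has an entry that is dominated by the tuple of the other entries. Then there is a list of at most $3n(64nd^3)^2$ tuples in $V^d$ such that every $v\in V$ is dominated by a tuple in the list.
\end{lemma}
\begin{proof}
Let $K=64nd^3$ and $\nu=nK$. The number $\lambda$ of Lemma~\ref{lem:size} is at most $29nd$. Since $(1+1/d)^d\ge2$,
\begin{equation}\label{eq:gain}
(1+1/d)^K\ge2^{64nd^2}\ge2\cdot2^{(d+1)\lambda}.
\end{equation}
For a list $\mathcal L$, let $U_{\mathcal L}$ be the set of those $v\in V$ that no tuple in $\mathcal L$ dominates. Let $Z_{\mathcal L}=(U_{\mathcal L})^K\subseteq\{0,1\}^\nu$.

Suppose that $U_{\mathcal L}\ne\emptyset$. We claim that $K$ tuples can be appended to $\mathcal L$ so that the new list $\mathcal L'$ has $U_{\mathcal L'}=\emptyset$ or $\sz(Z_{\mathcal L'})<\sz(Z_{\mathcal L})$. Assume not, and put $E=\sz(Z_{\mathcal L})$. We define an injection on inputs $z_0,\dots,z_d\in\{0,1\}^E$ and $\bar p\in[d+1]^K$.
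\begin{enumerate}
\item Apply the second injection for $Z_{\mathcal L}$ to each of $z_1,\dots,z_d$. This gives $d\lambda$ bits and $d$ elements of $(U_{\mathcal L})^K$. Transpose the latter into tuples $S_0,\dots,S_{K-1}\in(U_{\mathcal L})^d$. Let $\mathcal L'$ be $\mathcal L$ with these tuples appended.
\item By assumption, $Z_{\mathcal L'}$ is non-empty and $\sz(Z_{\mathcal L'})\ge E$. Pad $z_0$ with zeros and apply the second injection for $Z_{\mathcal L'}$. This gives $\lambda$ more bits and elements $y_0,\dots,y_{K-1}\in U_{\mathcal L'}$.
\item Insert $y_j$ into $S_j$ at position $p_j$, obtaining a tuple $T_j$. Let $q_j$ be the first position of $T_j$ whose entry is dominated by the other entries. Then $q_j\neq p_j$, because $S_j$ does not dominate $y_j$. Record the rank of $p_j$ in $[d+1]\setminus\{q_j\}$, which is a number in $[d]$.
\item Transpose $T_0,\dots,T_{K-1}$ into $d+1$ elements of $Z_{\mathcal L}$, and apply $\code$ to each of them.
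\end{enumerate}
The output consists of these codes, the $K$ ranks, and the $(d+1)\lambda$ bits. From it we recover the $T_j$, then the $q_j$ and $p_j$, then the $S_j$ and $y_j$, and finally $z_0,\dots,z_d$. So a set of size $2^{(d+1)E}(d+1)^K$ injects into a set of size $2^{(d+1)(E+\lambda)}d^K$. By \eqref{eq:gain}, this contradicts the weak pigeonhole principle. The claim follows.

By induction on $j\le3\nu$, there is a list $\mathcal L$ of at most $jK$ tuples such that $U_{\mathcal L}=\emptyset$ or $\sz(Z_{\mathcal L})\le3\nu-j$. Since $\sz\ge1$, the case $j=3\nu$ gives $U_{\mathcal L}=\emptyset$.
\end{proof}

\end{document}
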